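# The free Malcev algebra of rank four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field of characteristic different from 2, 3, 5, we find a basis of the free Malcev algebra on four generators. We prove that this algebra is special and semiprime, and that it is a subdirect product of a free Lie algebra and an algebra of generic traceless octonions. The last two statements fail for five generators. Over an infinite such field, the free Malcev algebras of ranks three and four generate the same variety.

## 1. Introduction

Let $M_n$ be the free Malcev algebra of rank $n$ over a field $F$, and let $J(M_n)$ be the ideal spanned by the Jacobians. The quotient $L_n=M_n/J(M_n)$ is the free Lie algebra. So Shirshov's problem of finding a basis of $M_n$ [Dn, 1.160] concerns $J(M_n)$. A Malcev algebra is *special* if it embeds in the commutator algebra of an alternative algebra. Let $\mathbb M$ be the simple seven-dimensional Malcev algebra of traceless octonions.

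**Known results.**

- In characteristic zero, Kornev [K] found a basis of $M_3$. Using Iltyakov's work [I], he proved that $M_3$ is special, semiprime, and a subdirect product of $L_3$ and the free algebra of rank three of the variety generated by $\mathbb M$.
- $M_n$ is not semiprime for $n\ge 9$ (Shestakov [S1]), and in fact for $n\ge5$ (Filippov [F1]).
- The prime radical of $M_n$ consists of the identities of $\mathbb M$ that lie in $J(M_n)$ (Shestakov and Kornev [SK]).
- The inclusions $\operatorname{var}M_n\subseteq\operatorname{var}M_{n+1}$ are strict, with the possible exception of $n=3$ (Filippov [F4]).

To my knowledge, the basis, speciality and semiprimeness of $M_4$, and the exceptional step in Filippov's chain, have remained open. We settle these questions.

Let $X_1,\dots,X_4$ be generic elements of $\mathbb M$, with 28 independent indeterminates as coordinates, and let $G_4$ be the $F$-algebra they generate.

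**Theorem.** *Let $\operatorname{char}F\ne2,3,5$.*

1. *The natural homomorphism $M_4\to L_4\times G_4$ is injective.*
2. *$J(M_4)$ has the explicit basis given in Section 7. Its Hilbert series is*
$$\frac1{(1-t^2)^{10}}\left(\frac{4t+6t^2+4t^3}{(1-t^3)^4}-4t-6t^2+6t^6+4t^7\right).$$

**Corollary.** *Under the same assumption:*

1. *$M_4$ is special and semiprime. Thus, for $n\geq 2$, $M_n$ is semiprime if and only if $n\le4$.*
2. *If $F$ is infinite, then $\operatorname{var}M_3=\operatorname{var}M_4$. This variety is generated by $\mathbb M$ and the Lie algebras.*
3. *If $\operatorname{char}F=0$, every identity of $\mathbb M$ in four variables follows from the Malcev identities and one identity of degree five.*

Part 3 is the four-variable case of the conjecture that the identities of $\mathbb M$ follow from those of degree at most five; see [BD, Conjecture 4.8]. We do not use Kornev's theorem. We recover it, now also in characteristic $p\ge7$.

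**Method.** We first show that every identity of degree at most six common to $\mathbb M$ and the Lie algebras holds in $M_4$. A cohomological argument then lifts the scalar product of $\mathbb M$ to $J(M_4)\times M_4$. This makes $J(M_4)$ part of a module over a generic Clifford algebra, and we show that this module is free.

The calculus of Section 2 is the technique of one odd generator of Shestakov and Zhukavets [S2, SZ]. Two ideas go back to Filippov [F1–F3]: a degree-six function that vanishes on four generators, and the use of centroid operators of degree three. Section 6 is guided by the invariant theory of $G_2$ [Sc]. We prove what we need from these sources.

## 2. Preliminaries

The Theorem is unaffected by extension of scalars, so in its proof we take $F$ algebraically closed. Products are left-normed, and $xR_a=xa$. Put
$$[a,b,c]=\tfrac13(abc+bca+cab),\qquad T(a,b,c)=abc-[a,b,c].$$
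A Malcev algebra is an anticommutative algebra satisfying (1) below. By Sagle [Sa], the span $J$ of its Jacobians is an ideal, and (2)–(4) hold:
$$[a,b,ac]=[a,b,c]a,\tag{1}$$
$$(ac)(bd)=abcd+bcda+cdab+dabc,\tag{2}$$
$$3[da,b,c]=[a,b,c]d-[b,c,d]a-2[c,d,a]b+2[d,a,b]c,\tag{3}$$
$$2[u,a,b]=-2u(ab)=uab-uba\quad\text{for }u=[a,b,c].\tag{4}$$
The operator form of (2) is
$$R_{(bc)d}=R_bR_cR_d-R_dR_bR_c-R_cR_{bd}-R_{cd}R_b.\tag{5}$$

In a free Malcev algebra, $V$ denotes the span of the generators and $J_n$ the part of $J$ of degree $n$. By (3) and (5), $J$ is generated from $J_3=[V,V,V]$ by the operators $R_a$ and $R_{ab}$ with $a,b\in V$.

### Octonions

We write the octonion product of $a,b\in\mathbb M$ as $a\cdot b=-(a,b)+ab$. Thus the product of $\mathbb M$ is half the commutator. We use the standard orthonormal basis $\mathbf{i,j,k,l,il,jl,kl}$. The forms
$$\varphi(a,b,c)=(ab,c),\qquad q(a,b,c,d)=([a,b,c],d)$$
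are alternating. The following standard formulas can be checked on the basis:
$$T(a,b,c)=(a,c)b-(b,c)a,\tag{6}$$
$$[a,b,c]d=\sum_{\mathrm{cyc}(a,b,c)}\big(\varphi(a,b,d)c-(c,d)ab\big).\tag{7}$$
Let $\mathbf c=(\mathbf{l,il,jl,kl})$. On any three members of $\mathbf c$, the form $\varphi$ vanishes and the Jacobian $[\ ,\ ,\ ]$ is plus or minus the fourth member.

### Alternating operators

The letter $y$ is reserved for alternation. In an expression with $k$ occurrences of $y$, replace them from left to right by $a_{\sigma1},\dots,a_{\sigma k}$, multiply by $\operatorname{sgn}\sigma$, and average over $\sigma\in S_k$. For an operator $A$ of this kind, $A(a_1,\dots,a_k)$ denotes its value. Moving a block of $r$ letters $y$ past a block of $s$ letters $y$ introduces the sign $(-1)^{rs}$.

Put $y_1=y$, $y_{k+1}=y_ky$, $R_k=R_{y_k}$, $R=R_1$ and $S=R_2$.

**Lemma 1.** *We have $y_2y_2=y_3y_2=0$ and*
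$$R_3=RS-SR,\qquad R_4=SR^2-R^2S,\qquad S^2=2RSR,$$
$$W:=RSR^2=R^2SR,\qquad R_5=4W-SR^3-R^3S-SRS.$$

*Proof.* Apply (5) with $(b,c,d)=(y,y,y)$ to get $R_3$. The choices $(y_2,y,y)$ and $(y,y_2,y)$ give
$$R_4=SR^2+RSR-RR_3-S^2,\qquad -R_4=RSR+R^2S-S^2+R_3R.$$
Their sum and difference give the formulas for $S^2$ and $R_4$. The choices $(y_3,y,y)$ and $(y,y_3,y)$ give
$$R_5=R_3R^2-RR_3R+RR_4-SR_3=5RSR^2-R^2SR-SR^3-R^3S-SRS,$$
$$R_5=RR_3R-R^2R_3+R_3S-R_4R=5R^2SR-RSR^2-SR^3-R^3S-SRS.$$
These give the formulas for $W$ and $R_5$. Finally, $y_2y_2=0$ by anticommutativity, and $-y_3y_2=y_2R_3=y_2(RS-SR)=y_3y_2$. ∎

Define
$$N=-\tfrac13(R^2+S),\qquad \Phi=R^3+2RN+2NR=-\tfrac13(R^3+2RS+2SR),$$
$$Q=\tfrac19(2R^4+5R^2S+5SR^2-11RSR).$$
Then $xN(a,b)=\frac12T(a,b,x)$. In a Lie algebra $S=2R^2$, so $\Phi=-3R^3$ and $Q=0$. Hence $Q$ always takes values in $J$.

**Lemma 2.** *In $\mathbb M$ we have $xN=(x,y)y$ and $y_4=-3\varphi(y,y,y)y$. The operators $\Phi$ and $Q$ are multiplication by $\varphi$ and $q$.*

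*Proof.* The first two formulas follow from (6) and (7). These also give $xR^2=[x,y,y]-xN$ and
$$[x,y,y]y=\varphi(y,y,y)x-2xRN-xNR.\tag{8}$$
Hence $\Phi=\varphi$. In any Malcev algebra, Lemma 1 gives
$$-9\Phi(y_2,y,y)=SR^2-RSR+R^2S+4S^2+4(R_3R-RR_3)=15RSR-3SR^2-3R^2S.$$
So $Q=\Phi(y_2,y,y)+2N^2$. In $\mathbb M$ we have $N^2=0$ and $\varphi(y_2,y,y)=q(y,y,y,y)$. ∎

Expanding in $R$ and $S$ and using Lemma 1, we also obtain
$$R^3-RN-NR=\Phi-R_3-6RN,\tag{9}$$
$$R^4-R^2N-RNR-NR^2+N^2=-Q-\tfrac43R_4-8NR^2-3N^2.\tag{10}$$
Both sides of (10) equal $\frac19(19R^4+4R^2S+4SR^2+5RSR)$.

## 3. Identities of small degree

Let $\mathcal F$ be the free Malcev algebra of countable rank, and let $K$ be the set of identities of $\mathbb M$ lying in $J(\mathcal F)$. Thus $K$ consists of the identities common to $\mathbb M$ and all Lie algebras.

By the assumption on the characteristic, polynomial $GL(V)$-modules of degree at most six are semisimple and decompose as in characteristic zero. Linearization is reversible in these degrees. We denote irreducible modules by partitions.

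**Proposition 3.** *We have $K_n=0$ for $n\le5$. The only possible constituents of $K_6$ are $(2,1^4)$ and $(1^6)$.*

*Proof.* **Degrees 3 and 4.** The spaces $J_3$ and $J_4=J_3V$ are quotients of $(1^3)$ and $(2,1,1)+(1^4)$. The corresponding highest weight vectors $[a,b,c]$, $[a,b,c]a$ and $y_4$ are nonzero on $\mathbb M$.

**Degree 5.** The space $J_5/J_3VV$ is a quotient of $\Lambda^3V\otimes\Lambda^2V=(2,2,1)+(2,1^3)+(1^5)$. Identity (4) kills the first summand. The images of the other two are generated by $(xy)y_3$. By Lemma 1, this element equals $-xR_4-xR_3R\in J_3VV$. Hence $J_5=J_3VV$, and this is a quotient of
$$(3,1,1)+(2,2,1)+2(2,1^3)+(1^5).$$

The highest weight vectors $[a,b,c]aa$ and $[a,b,c](ab)$ are nonzero on $\mathbb M$. For the remaining three summands it suffices to find three multilinear elements of $J_5$, alternating in the same four variables, that are independent on $\mathbb M$. Take $xQ$, $[xN,y,y]$ and $xR_4$. Their values are $qx$, $(x,y)y_3$ and $xy_4$. When the $y$'s are $\mathbf c$, the third vanishes, and the second vanishes for $x=\mathbf i$ but not for $x=\mathbf l$. The first is nonzero in both cases. Since $xy_4$ is not identically zero, the three are independent.

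**Degree 6.** Work first modulo $J_5V$. For $u\in J_3$ and $b,c,d\in V$, (5) gives $u((bc)d)\equiv-(uc)(bd)$. Both sides are therefore alternating in $b,c,d$, and
$$u((bc)d)\equiv(ub)(cd)\equiv u[b,c,d].$$
So $J_6/J_5V$ is a quotient of $\Lambda^2(\Lambda^3V)=(2,2,1,1)+(1^6)$. By (4) and (3),
$$0\equiv3[cd,a,b](ab)\equiv-2[a,b,c][a,b,d],$$
which kills $(2,2,1,1)$. Thus, apart from $(2,1^4)$ and $(1^6)$, all constituents of $J_6$ lie in $J_3VVV$. By Pieri's rule they form a quotient of
$$(4,1,1)+2(3,2,1)+(2,2,2)+3(2,2,1,1)+3(3,1^3).$$
We exclude each type from $K$.

*Type $(2,2,2)$.* The highest weight vector $[a,b,c]\Phi(a,b,c)$ is nonzero on $\mathbb M$.

*Types $(4,1,1)$ and $(3,2,1)$.* Both contain the weight $a^3b^2c$. This weight space is spanned by $uaab$, $uaba$, $ubaa$, where $u=[a,b,c]$. By (1), $ua=[a,b,ac]$ and $[ua,a,b]=-[u,a,b]a$. Applying (4) to both sides gives $uaab=ubaa$. On $\mathbb M$, the functions $uaab=-(a,a)ub$ and $uaba=(a,a)ub-2(a,b)ua$ are independent.

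*Type $(2,2,1,1)$.* Consider the highest weight vectors
$$[a,b,c][a,b,d],\qquad T(a,b,y_4(a,b,c,d)),\qquad [a,b,d]\Phi(a,b,c)-[a,b,c]\Phi(a,b,d).$$
At $(a,b,c,d)=\mathbf c$, only the first is nonzero. At $(\mathbf{l,i,j,k})$, the second is nonzero and the third is zero. At $(\mathbf{i,j,k,l})$, the third is nonzero. So they are independent on $\mathbb M$.

*Type $(3,1^3)$.* Write $v'=vx$ and $p=[x,y,y]$. It suffices to show that $K$ contains no nonzero element of degree three in $x$ that is alternating in three other variables. The elements of $J_6$ of this kind form the space
$$Fp''y+Hx,\qquad H=\operatorname{span}\{y_3'',\ p'y,\ (py)'\}.$$

We first find a nonzero element of $H$ killed by $R_x$. If each of $a,b,c$ contains one $y$, then (3) reads
$$3[a',b,c]=-[a,b,c]'+[x,b,c]a-2[x,c,a]b-2[x,a,b]c.$$
By (1), $[x,y^{(r)},y^{(s)}]=(-1)^{r+s}p^{(r+s)}$. Comparing the choices $(a,b,c)=(y,y',y)$ and $(y',y,y)$ gives
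$$[y',y',y]-[y'',y,y]=-p'y-py'.$$
Comparing $(y',y',y)$ and $(y,y'',y)$ gives
$$([y',y',y]-[y'',y,y])'=p'y'-p''y+2py''.$$
By (2),
$$p'y'+py''=(py)''-(p'y)',\qquad p'y'+p''y=(py)''-(py')'.$$
These four equations show that $h=(py)'-p'y+2py'$ satisfies $hx=0$. We have $h\in H$ because $J_5=J_3VV$. Also $h\ne0$, because $(h,x)=-3(x,x)q(x,y,y,y)$ on $\mathbb M$. Hence $\dim Hx\le2$.

It remains to see that $p''y$, $(py)''$ and $y_3'''$ are independent on $\mathbb M$. Take the $y$'s to be $(\mathbf{i,j,k})$. Then $y_3=0$, and by (8), $py$ is the component of $x$ orthogonal to $\mathbf{i,j,k}$. We have $(p''y,x)=-(x,x)(py,x)$, which is nonzero for $x=\mathbf l$, whereas the other two elements are always orthogonal to $x$. For $x=\mathbf i+\mathbf l$ we have $(py)''\ne0=y_3'''$. Finally, $y_3'''=-(x,x)y_3x$ is not identically zero. ∎

## 4. Vanishing on four generators

Put
$$\gamma(a,b,c,d,e)=Q(a,b,c,d)R_e-R_eQ(a,b,c,d).$$
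By Lemma 2, $x\gamma\in K_6$.

**Lemma 4.** *The function $\gamma$ is alternating in all five arguments, and $\gamma(ab,a,b,c,d)=0$. Every element of $K_6$ is a consequence of $x\gamma=0$.*

*Proof.* Put
$$\Gamma=R^3S-SR^3,\qquad \Gamma'=2R^5+6W-3SR^3+2R^3S-3SRS.$$
By Lemma 1, $9(QR-RQ)=-5\Gamma$. So
$$g=9x\gamma(a,b,c,d,e)+5x\Gamma(a,b,c,d,e)$$
lies in $K_6$, and its alternation over $a,b,c,d,e$ is zero.

Now alternate $g$ over $x,a,b,c,d$. Since $yQ=-\frac13y_5$, the first term gives $e(3R_5+9RQ)=e\Gamma'$. In the second term, put $e$ in each of its five positions:
$$5y\,(R^3S)(y,y,y,y,e)=e(-R^3S+SRS-R_3S+2RR_4)=e(2SRS-3R^3S),$$
$$5y\,(SR^3)(y,y,y,y,e)=e(2R^5+R_3R^2-R_4R+R_5)=e(2R^5+6W-3SR^3-R^3S-SRS).$$
The difference is $-e\Gamma'$, so this alternation of $g$ is also zero.

By Proposition 3, the multilinear part of $K_6$, twisted by the sign character, embeds in a sum of copies of the permutation module $F^6$. In each copy, $g$ has coordinates $(t_x,t_e,t,t,t,t)$. The two vanishing alternations give $t_x=t_e=t=0$. Hence $g=0$, and $\gamma$ is alternating.

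The element $xQ(ab,a,b,c)$ lies in $K_6$ and involves only four variables. It is zero by Proposition 3, so $\gamma(ab,a,b,c,d)=0$.

Again by Proposition 3, $K_6$ is generated by its multilinear elements that are alternating in five variables. By Lemma 1, all such elements of $\mathcal F$ lie in the span of
$$xR^5,\quad xW,\quad xR^3S,\quad xSR^3,\quad xSRS.$$
Modulo $x\Gamma$ and $x\Gamma'$, which are consequences of $x\gamma$, this space has dimension at most three. So it suffices to find three of its elements that are independent modulo $K$.

The element $xR^5$ is nonzero in the free Lie algebra. The elements $xQR$ and $[xN,y,y]y$ lie in $J$, and the latter equals $(x,y)y_4$ on $\mathbb M$. Take the $y$'s to be $(\mathbf c,\mathbf i)$. For $x=\mathbf j$, only $xQR$ is nonzero. For $x=\mathbf l$, $(x,y)y_4$ is nonzero. ∎

**Lemma 5.** *Let $A$ be an anticommutative algebra generated by four elements. An alternating 5-linear map $\beta$ from $A$ to a vector space that satisfies $\beta(ab,a,b,c,d)=0$ is zero.*

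*Proof.* For $a_1,\dots,a_6\in A$ and $\sigma\in S_6$, put
$$t_{\sigma1,\sigma2}=\operatorname{sgn}(\sigma)\,\beta(a_{\sigma1}a_{\sigma2},a_{\sigma3},\dots,a_{\sigma6}).$$
This is well defined, and $t_{ij}=t_{ji}$. The linearized hypothesis says that $t_{ij}+t_{kl}=t_{il}+t_{kj}$ for distinct indices. Hence $v_i=\frac12(t_{ij}+t_{ik}-t_{jk})$ does not depend on $j,k$, and $t_{ij}=v_i+v_j$.

Write $v_1=\beta_{a_1}(a_2,\dots,a_6)$. For fixed $a_1$, this is an alternating 5-linear map. Computing it with $(j,k)=(5,6)$ shows that it again satisfies the hypothesis. Moreover,
$$\beta(a_1a_2,a_3,\dots,a_6)=\beta_{a_1}(a_2,a_3,\dots,a_6)-\beta_{a_2}(a_1,a_3,\dots,a_6).$$
Now use induction on the total length of five monomial arguments, for all such maps at once. The last formula reduces us to five generators, and two of these coincide. ∎

From now on, $M=M_4$ with generators $x_1,\dots,x_4$, and $J=J(M)$. Proposition 3 and Lemmas 4 and 5 give:

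**Proposition 6.** *Every element of $K$ of degree at most six vanishes under every substitution from $M$.*

## 5. A scalar product and a Clifford action

Let $I\subseteq\operatorname{End}M$ be the span of all $Q(a,b,c,d)$ with $a,b,c,d\in M$. It is graded, and $MI\subseteq J$. By Proposition 6,
$$(a\alpha)b=a(b\alpha)=(ab)\alpha\quad(\alpha\in I),\qquad \Phi([a,b,c],d,e)=Q(a,b,c,de).\tag{11}$$

**Lemma 7.** *A multilinear identity of $\mathbb M$ of degree five vanishes on $M$ whenever one argument lies in $J$.*

*Proof.* Let $\mathcal H\subset\mathcal F$ be the space of these identities. Since $K_5=0$, it embeds in the multilinear part of degree five of the free Lie algebra, which is
$$(4,1)+(3,2)+(2,2,1)+(3,1,1)+(2,1^3).$$
The highest weight vectors $baaaa$, $(baa)(ba)$ and $(ab)\Phi(a,b,c)$ are nonzero on the Lie algebra spanned by $\mathbf{i,j,k}$. So $\mathcal H\subseteq(3,1,1)+(2,1^3)$, which has dimension ten.

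The following elements lie in $\mathcal H$:
$$\varepsilon(a,b;c,d,e)=(a\Phi(c,d,e))b-(ab)\Phi(c,d,e),$$
$$\eta=\varepsilon(a,b;c,d,e)+\varepsilon(b,a;c,d,e),\qquad \zeta=\varepsilon(a,b;c,d,e)-\varepsilon(b,a;c,d,e).$$
In the free Lie algebra, $\eta(x,x;x,a,b)=2(x\Phi(x,a,b))x$ is nonzero. Indeed, $x\Phi(x,a,b)\neq0$ by Lemma 2, and the centralizer of $x$ is $Fx$. Also, since $\Phi=-3R^3$ there,
$$\eta(x,y;y,y,y)=3xR^4\ne0,\qquad \zeta(x,y;y,y,y)=9xR^4\ne0.$$
So $\eta$ generates both constituents, and its ten permuted versions form a basis of $\mathcal H$.

The element $\zeta$ is nonzero, and it is alternating in $a,b$ and in $c,d,e$. Its expansion in this basis must therefore be
$$\zeta=\lambda\sum_{\mathrm{cyc}(c,d,e)}\big(\eta(a,e;c,d,b)-\eta(b,e;c,d,a)\big),\qquad\lambda\ne0.$$

Let $u\in J$. By (11), $\eta$ and $\zeta$ vanish when $u$ is among their last three arguments. Putting $e=u$ shows that $\eta(a,u;c,d,b)$ is symmetric in $a,b$. It is also skew in $b,d$, so it is zero. Thus every basis element vanishes when one argument is $u$. ∎

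**Proposition 8.** *There is a bilinear map $\langle\ ,\ \rangle:J\times M\to I$ such that*
$$\langle[a,b,c],d\rangle=Q(a,b,c,d),\qquad \langle ua,d\rangle=\langle u,ad\rangle.\tag{12}$$

*Proof.* Fix $d\in M$ and put $f(a,b)=\Phi(a,b,d)$. Let $\delta$ denote the Chevalley–Eilenberg coboundary formula for trivial coefficients, with sign chosen so that $\delta f(a,b,c)=f(ab,c)+f(bc,a)+f(ca,b)$. Put
$$\theta(a,b,c)=\delta f(a,b,c)-3Q(a,b,c,d).$$

By Lemma 2, $x\theta(a,b,c)$ is a multilinear identity of $\mathbb M$ of degree five. By Lemma 7, $\theta$ descends to $L_4=M/J$. The polynomial $x\,\delta\theta$ has degree six and vanishes on $\mathbb M$. It also vanishes on Lie algebras, where $Q=0$ and $\delta^2=0$. By Proposition 6, $\theta$ is a 3-cocycle of $L_4$ with values in the trivial module $\operatorname{End}M$.

A free Lie algebra has zero third cohomology. So $\theta=\delta\beta$ for an alternating bilinear map $\beta$ on $L_4$, which we pull back to $M$. Give $M\oplus\operatorname{End}M$ the anticommutative product
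$$(a,A)(b,B)=\big(ab,\ f(a,b)-\beta(a,b)\big).$$
The Jacobian $[\ ,\ ,\ ]$ of elements lying over $a,b,c$ is $([a,b,c],Q(a,b,c,d))$. Since $\beta(J,M)=0$, identity (1) for this algebra reduces to
$$Q(a,b,ac,d)=\Phi([a,b,c],a,d),$$
which holds by Proposition 6. So the algebra is Malcev.

As $M$ is free, the projection to $M$ has a homomorphic section $a\mapsto(a,\sigma(a))$. Then $\sigma([a,b,c])=Q(a,b,c,d)$, and $\sigma(ua)=\Phi(u,a,d)$ for $u\in J$. Put $\langle u,d\rangle=\sigma(u)$. The first formula gives linearity in $d$, and the second, with (11), completes (12). ∎

**Lemma 9.** *Let $f_r\in J(\mathcal F)$ and $g_r\in\mathcal F$ satisfy $\deg f_r+\deg g_r\le7$. If $\sum(f_r,g_r)=0$ identically on $\mathbb M$, then $\sum\langle f_r,g_r\rangle=0$ identically on $M$.*

*Proof.* The degree in each variable is at most five, so we may assume that the sum is multilinear. Fix a variable $z$. The skew-symmetry of $Q$ moves $z$ into the second argument of each term. Then (12) rewrites the sum as $\langle f,z\rangle$, where $f\in J(\mathcal F)$ has degree at most six and does not involve $z$. The same rewriting is valid for the nondegenerate form on $\mathbb M$. So $f\in K$, and Proposition 6 applies. ∎

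For $u\in J$ and $\alpha\in I$ we obtain
$$b\langle u,a\rangle-a\langle u,b\rangle=T(a,b,u)=2uN(a,b),\qquad \langle a\alpha,b\rangle=\langle b\alpha,a\rangle.\tag{13}$$
To see this, take $u$ to be a Jacobian and $\alpha$ a value of $Q$, and use Proposition 6 and Lemma 9.

Put $D=I\oplus J$. Imitating the octonion product, define for $a\in M$
$$u\cdot a=ua-\langle u,a\rangle,\qquad \alpha\cdot a=a\alpha.$$
For $v\in D$ put $s_{a,b}v=-\frac12\big((v\cdot a)\cdot b+(v\cdot b)\cdot a\big)$. By (11)–(13),
$$s_{a,b}u=\tfrac12\big(a\langle u,b\rangle+b\langle u,a\rangle-uab-uba\big),\qquad s_{a,b}\alpha=\langle a\alpha,b\rangle.\tag{14}$$
In particular, $s_{a,b}$ preserves $J$ and $I$.

**Lemma 10.** *The operators $s_{a,b}$ commute with all maps $v\mapsto v\cdot c$, and hence with each other. On $J$ they commute with all $R_c$. The operator $s_{ab,c}$ is alternating in $a,b,c$ and equals $\Phi(a,b,c)$ on $J$.*

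*Proof.* By polarization it suffices to treat $s=s_{a,a}$ in the commutation statements. For a Jacobian $u$, the equalities
$$(su)b=s(ub),\qquad \langle su,b\rangle=s\langle u,b\rangle,\qquad s_{ab,c}u=u\Phi(a,b,c)$$
become identities of degree six when expanded by (12) and (14). They hold in $\mathbb M$, where $s_{a,b}$ is multiplication by $(a,b)$. So they follow from Proposition 6 and Lemma 9. By (13),
$$b(s\alpha)=b\langle a\alpha,a\rangle=a\langle a\alpha,b\rangle+T(a,b,a\alpha)=a\langle b\alpha,a\rangle-(b\alpha)aa=s(b\alpha).$$
This proves the commutation statements. Finally, $s_{ab,c}$ is alternating on $J$, and therefore also on $I=\langle J,M\rangle$. ∎

## 6. The Clifford module is free

### Notation

Let $P_0=F[s_{kl}]$ be the polynomial ring in ten variables $s_{kl}=s_{lk}$, $1\le k,l\le4$. Let $B$ be the Clifford algebra over $P_0$ with generators $\xi_1,\dots,\xi_4$ and relations $\xi_k\xi_l+\xi_l\xi_k=-2s_{kl}$. Adjoin four central variables:
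$$P=P_0[\varphi_1,\dots,\varphi_4],\qquad C=B[\varphi_1,\dots,\varphi_4].$$
The degrees of $\xi_k,s_{kl},\varphi_i$ are $1,2,3$. We write $\wedge$ for averaged alternating products, so that $B=P_0\otimes\Lambda V$ as a $P_0$-module.

For each $i$, choose $k,l,m$ so that $(k,l,m,i)$ is an even permutation. Put
$$w_i=[x_k,x_l,x_m],\qquad E_i=\xi_k\wedge\xi_l\wedge\xi_m,\qquad E=\xi_1\wedge\xi_2\wedge\xi_3\wedge\xi_4.$$
By Lemma 10, $D$ is a graded right $C$-module. Here $\xi_k$ acts by $v\mapsto v\cdot x_k$, $s_{kl}$ acts by $s_{x_k,x_l}$, and $\varphi_i$ acts by $s_{x_kx_l,x_m}$.

We use the following facts about $B$. The element $E$ anticommutes with the $\xi_k$, and $E^2=\det(s_{kl})$. Also $E\Lambda^rV\subseteq P_0\Lambda^{4-r}V$, and
$$E\xi_k=-\sum_is_{ik}E_i,\qquad E_iE_k-E_kE_i=Ec_{ik}\quad(i\ne k),\tag{15}$$
where $c_{ik}=\pm2\xi_l\wedge\xi_m$ and $l,m$ are the other two indices. All these are checked by passing to an orthogonal basis over the fraction field of $P_0$. For the last one, note that both sides of
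$$(a\wedge b\wedge c)(a\wedge b\wedge d)-(a\wedge b\wedge d)(a\wedge b\wedge c)=2(a\wedge b\wedge c\wedge d)(a\wedge b)$$
are unchanged by Gram–Schmidt orthogonalization.

Let $\mathcal A$ be the alternative algebra of polynomial maps from $\mathbb M^4$ to the octonions. It is a $C$-module: $\xi_k$ acts by right multiplication by $X_k$, while $s_{kl}$ and $\varphi_i$ act by $(X_k,X_l)$ and $\varphi(X_k,X_l,X_m)$.

Evaluation at the $X_k$ gives a $C$-homomorphism $\pi:D\to\mathcal A$ that sends $Q(a,b,c,d)$ to the scalar function $q(a,b,c,d)$. It is well defined on $I$, because $\pi(x_1\alpha)=\pi(\alpha)X_1$. The functions in $\pi(I)$ are scalar, and those in $\pi(J)$ are traceless. By Proposition 6 and Lemma 9,
$$\pi\text{ is injective on }J_n\text{ for }n\le6\text{ and on }I_n\text{ for }n\le7.\tag{16}$$

**Lemma 11.** *The map $C\to\mathcal A$, $c\mapsto1\cdot c$, is injective.*

*Proof.* Suppose $1\cdot c=0$. A specialization of $P$ is a symmetric bilinear form and an alternating 3-form on $V$. For a dense set of specializations there is an orthonormal basis $v_1,\dots,v_4$ such that the 3-form has value $t$ on $(v_1,v_2,v_3)$, with $t^2\ne1$, and vanishes on triples containing $v_4$. It suffices to show that $c$ vanishes at these specializations.

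Choose $r$ with $r^2=1-t^2$. The specialization is realized by both quadruples
$$(\mathbf i,\ \mathbf j,\ t\mathbf k+r\mathbf l,\ \pm\mathbf{kl}).$$
Write the specialized $c$ as $c_0+c_1v_4$, with $c_0,c_1$ in the Clifford algebra of $v_1,v_2,v_3$. The two signs give $1\cdot c_0=1\cdot c_1=0$. The octonions $1,\mathbf{i,j,k}$ and their right products with $t\mathbf k+r\mathbf l$ are independent, since $r\neq0$. Hence $c_0=c_1=0$. ∎

We identify $C$ with its image in $\mathcal A$. Put
$$Q_0=Q(x_1,x_2,x_3,x_4),\qquad \omega=-\tfrac13\sum_iw_ix_i,\qquad Z=-\omega-Q_0\in D.$$
Then $\langle w_i,x_k\rangle=\delta_{ik}Q_0$ and $y_4(x_1,\dots,x_4)=-\frac34\omega$. By Lemma 2, $\pi(\omega)=\sum\varphi_iX_i$. In the octonions,
$$y\cdot y=y_2,\qquad y_2\cdot y=y_3-\varphi,\qquad (y_3-\varphi)\cdot y=y_4-q-\varphi y.$$
Consequently
$$\pi(w_i)=\varphi_i+E_i,\qquad \pi(Z)=E.\tag{17}$$
If $\pi(w_i)=[a,b,c]$ with $a,b,c$ among the $X$'s, then (7) gives
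$$\pi(w_ix_k+\delta_{ik}\omega)=\varphi_iX_k-\sum_{\mathrm{cyc}}(c,X_k)ab.\tag{18}$$
By (7) and (16) we also have
$$\langle w_ix_k,x_l\rangle=\delta_{il}\langle\omega,x_k\rangle-\delta_{ik}\langle\omega,x_l\rangle,\qquad \langle\omega,x_kx_l\rangle=0.\tag{19}$$
For instance, $\pi\langle\omega,x_1x_2\rangle=\varphi_3\varphi_4-\varphi_4\varphi_3=0$.

### Generators and relations

**Lemma 12.** *The $C$-module $D$ is generated by $w_1,\dots,w_4$ and $Z$.*

*Proof.* Write $\equiv$ for congruence modulo $DC_+$, where $C_+$ is the part of $C$ of positive degree. Since $D$ is graded, it suffices to show that these elements span $D/DC_+$. Let $a,b,c\in V$, $u\in J$ and $\alpha\in I$.

By (12), $I=\langle J,V\rangle$. By (13), $uN(a,b)\in VI$. Since $S=-R^2-3N$, it follows that $u(ab)\in JV+VI$. Hence
$$J=J_3+JV+VI.$$
We have $ua\equiv\langle u,a\rangle$ and $a\alpha\equiv0$. By (14),
$$(a\alpha)b\equiv s_{a,b}\alpha\equiv0,\qquad (a\alpha)bc\equiv s_{ab,c}\alpha\equiv0.$$
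So $D/DC_+$ is spanned by $J_3$, $J_3V$, $J_3VV$ and $JVVV$.

By (14), $uaa=a\langle u,a\rangle-s_{a,a}u$. Thus $uaab\equiv0$ and $uabb\equiv0$, so $uabc$ is alternating modulo $DC_+$. Therefore
$$uabc\equiv uR^3(a,b,c)=u(\Phi-2RN-2NR)(a,b,c)\equiv0.$$

By (19), $J_3VV$ is congruent to a subspace of $\langle\omega,V\rangle$. By (15)–(17),
$$\langle\omega,x_k\rangle=\sum_is_{ik}w_i+Z\cdot\xi_k\equiv0.$$
Finally, $w_ix_k\equiv\delta_{ik}Q_0$, and so $Z\equiv\frac13Q_0$. ∎

**Lemma 13.** *The following relations hold in $D$:*
$$\varphi_kw_i-\varphi_iw_k=w_k\cdot E_i-w_i\cdot E_k+Z\cdot c_{ik}\quad(i\ne k),\tag{20}$$
$$\varphi_iZ=Z\cdot E_i+w_i\cdot E.\tag{21}$$

*Proof.* By (15) and (17), both relations hold after applying $\pi$. Their degrees are six and seven. So (16) proves (20) and the $I$-component of (21). We compute the $J$-component of (21) directly.

Let $u\in J$. Each step of the action either applies $R$ within $J$ or passes between $J$ and $I$. By (13), a passage from $J$ to $I$ and back contributes $-N$ after alternation. Hence the $J$-components of $u\cdot E_i$ and $u\cdot E$ are obtained by applying the operators (9) and (10), evaluated on the corresponding generators.

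By (13), (12) and (19), $\omega RN=0$ on generators. So by (9), the $J$-component of $\omega\cdot E_i$ is $\varphi_i\omega-\omega w_i$. By (11) and (13), that of $Q_0\cdot E_i$ is $w_iQ_0$. Thus
$$(Z\cdot E_i)_J=-\varphi_i\omega-w_i\omega-w_iQ_0.\tag{22}$$

On the arguments $(x_1,\dots,x_4)$ we have $w_iR_4=-\frac34w_i\omega$. By (11) and (13), $w_iN^2=0$ and
$$w_iNR^2=-\tfrac14\sum_kw_k\langle w_i,x_k\rangle=-\tfrac14w_iQ_0.$$
So (10) gives
$$(w_i\cdot E)_J=-w_iQ_0+w_i\omega+2w_iQ_0.$$
Adding this to (22) gives $-\varphi_i\omega=(\varphi_iZ)_J$. ∎

**Proposition 14.** *The map $\pi$ is injective. The $B$-module $D$ is free, with basis consisting of $Z$ and the elements $\mu w_i$, where $1\le i\le4$ and $\mu$ is a monomial in $\varphi_1,\dots,\varphi_i$. Moreover, $\pi(D)\cap B=EB$.*

*Proof.* By Lemma 12, $D$ is spanned over $B$ by the elements $\mu Z$ and $\mu w_i$, where $\mu$ is any monomial in the $\varphi$'s. Use induction on the number of factors of $\mu$. Modulo terms with fewer factors, (21) eliminates $\mu Z$ for $\mu\ne1$, and (20) moves the largest index onto $w$. So the listed elements span $D$.

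Their images in $B[\varphi_1,\dots,\varphi_4]$ are $E$ and $\mu\varphi_i+\mu E_i$. The leading monomials $\mu\varphi_i$ are distinct and nonconstant, and $E$ is not a zero divisor in $B$. So the images are independent over $B$, and only the multiples of $E$ lie in $B$. ∎

The kernel of $M\to L_4\times G_4$ is $J\cap\ker\pi=0$. **This proves part 1 of the Theorem.**

## 7. The basis and the Corollary

The ring $P$ acts on $J$ by explicit Malcev formulas. The variable $\varphi_i$ acts as $\Phi(x_k,x_l,x_m)$. On a Jacobian $u=[a,b,c]$,
$$s_{kl}u=\tfrac12\big(x_kQ(a,b,c,x_l)+x_lQ(a,b,c,x_k)-ux_kx_l-ux_lx_k\big).$$
Put $u_{ik}=w_ix_k+\delta_{ik}\omega$.

**Theorem, part 2.** *$J(M_4)$ is a free $P_0$-module with the following basis:*

- **(a)** *$\mu w_i$, where $\mu$ is any monomial in $\varphi_1,\dots,\varphi_4$;*
- **(b)** *$\mu u_{ik}$, and $\mu(u_{ik}x_l)$ for $k<l$, where $\mu$ is a monomial in $\varphi_1,\dots,\varphi_i$;*
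- **(c)** *the six elements $(x_kx_l)Q_0+\omega(x_kx_l)+2[\omega,x_k,x_l]$ with $k<l$, and the four elements $w_iQ_0+w_i\omega+\varphi_i\omega$.*

*All indices range from 1 to 4. Multiplying these elements by the monomials in the $s_{kl}$, and adjoining a lift of a Hall basis of $L_4$, gives an $F$-basis of $M_4$.*

*Proof.* Identify $D$ with $\pi(D)\subseteq C\subseteq\mathcal A$. By (17), $C$ has the $P$-basis
$$1,\quad Q_0,\quad X_k,\quad X_kX_l\ (k<l),\quad w_i.$$
The first two elements are scalar and the other fourteen are traceless. So $J=D\cap Y$, where $Y$ is the $P$-span of those fourteen. Let $Y_0\subseteq B$ be the $P_0$-span of the $X_k$ and $X_kX_l$.

By (18) and (6), $u_{ik}$ and $u_{ik}x_l$ equal $\varphi_iX_k$ and $\varphi_iX_kX_l$, up to $P_0$-combinations of the fourteen elements. Every nonconstant monomial in the $\varphi$'s is uniquely of the form $\mu\varphi_i$ with $\mu$ as in (b). By triangularity, (a) and (b) form a $P_0$-basis of a complement to $Y_0$ in $Y$. This complement lies in $J$, so it remains to find a basis of $D\cap Y_0$.

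By Proposition 14, $D\cap Y_0=EB\cap Y_0$. Multiplication by $E$ is injective and sends $P_0\Lambda^rV$ into $P_0\Lambda^{4-r}V$. So this intersection has the basis $Z\cdot(\xi_k\wedge\xi_l)$, $Z\cdot E_i$. These elements lie in $J$, and hence equal their $J$-components. For $Z\cdot E_i$ this component is given by (22). For $Z\cdot(\xi_k\wedge\xi_l)$ it is
$$-(x_kx_l)Q_0-\omega(R^2-N)(x_k,x_l)=-(x_kx_l)Q_0-\omega(x_kx_l)-2[\omega,x_k,x_l].$$
Up to sign, these are the elements (c).

The families (a), (b), (c) have generating functions
$$\frac{4t^3}{(1-t^3)^4},\qquad (4t+6t^2)\Big(\frac1{(1-t^3)^4}-1\Big),\qquad 6t^6+4t^7.$$
This gives the stated Hilbert series, which begins $4t^3+16t^4+64t^5+182t^6+504t^7$. ∎

The basis elements that do not involve $x_4$ are the products of $w_4$, $w_4x_k$ and $w_4x_kx_l$ ($k<l\le3$) with monomials in $\varphi_4$ and the six $s_{kl}$ with $k,l\le3$. Up to nonzero scalars, this is Kornev's basis.

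**Proof of the Corollary.** We return to the original field $F$. Now $\mathcal A$ is the octonion algebra over the polynomial ring in 28 variables.

1. By the Theorem, $x_i\mapsto(x_i,\frac12X_i)$ embeds $M_4$ in the commutator algebra of the alternative algebra $F\langle x_1,\dots,x_4\rangle\times\mathcal A$. So $M_4$ is special.

   The free Lie algebra $L_4$ is semiprime. Since $\mathbf{i,j,l}$ generate $\mathbb M$, the algebra $G_4$ spans the simple algebra $\mathbb M\otimes F'$ over the field $F'$ of rational functions in the 28 variables. An ideal of $G_4$ with zero square spans such an ideal of $\mathbb M\otimes F'$, and so is zero. Hence the subdirect product $M_4$ is semiprime.

   The same argument applies to $M_3\subset M_4$, and $M_2=L_2$. For $n\ge5$, $M_n$ is not semiprime by [F1]. In particular, part 1 of the Theorem fails in every rank above four.

2. The variety of $M_3$ contains $L_3$, hence a free Lie algebra of countable rank, hence all Lie algebras. It also contains the three-generated algebra $\mathbb M$. Since $F$ is infinite, $G_4\in\operatorname{var}\mathbb M$. By the Theorem, $M_4$ lies in the variety generated by $\mathbb M$ and the Lie algebras. The three varieties therefore coincide.

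3. We may extend scalars. In characteristic zero, the Lie identities of $\mathfrak{sl}_2$ follow from those of degree five (Razmyslov [R], Filippov [F3]). By the proof of Lemma 7, they then follow from $\eta=0$, that is, from
$$(x\Phi(a,b,c))x=0.$$
Let $f\in M_4$ be an identity of $\mathbb M$. Its image in $L_4$ is an identity of $\mathfrak{sl}_2$. So $f-g\in J$ for some consequence $g\in M_4$ of the displayed identity. Since $f-g$ vanishes on $\mathbb M$, the Theorem gives $f=g$. ∎
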